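\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Critical level characters in characteristic $p$]
{A character formula for irreducible modules for the affine Lie algebra
$A_{n-1}^{(1)}$ at the critical level in characteristic $p$}
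\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67, Secondary 17B69, 17B50, 82B23}
\keywords{affine Lie algebras, positive characteristic, critical level, Weyl
modules, Clifford algebra, Wronskians}

\begin{document}

\begin{abstract}
Adapting in one step a fermionic lemma of Adamovi\'c (arXiv:1402.6100), we determine the
characters of all irreducible integrable highest weight modules of level $p-n$
for $\widehat{sl_n}$ in characteristic $p>n$. Each of them is the Weyl--Kac
character divided by a product of Rogers--Ramanujan type. This product comes
from differential operators with a full set of power series solutions.
\end{abstract}

\maketitle

\section{Introduction}

For an affine Lie algebra in characteristic $p$, the Weyl--Kac formula gives
only the character of the Weyl module $V(\lambda)$. Finding the character of
its irreducible quotient $L(\lambda)$ is a basic open problem, and few cases are
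known. The level one Weyl modules for $A_{n-1}^{(1)}$ are irreducible when
$p\nmid n$ (cf. \cite{DKK}, \cite{BK}). Mathieu \cite{Ma} found the character of
$L(-\rho)$, and Arakawa and Wang \cite{AW} identified this module with a baby
Wakimoto module. Lai \cite{La} exhibited many reducible Weyl modules beyond
level one and conjectured a linkage principle. Centers of modular affine vertex
algebras were described in \cite{ATV} and \cite{DL}. We know of no published
character formula covering a whole level $k\ge2$ in arbitrary rank. Here we
solve the problem for $A_{n-1}^{(1)}$ and all dominant weights of level $p-n$,
the smallest positive level which is critical modulo $p$.

One step of the proof draws on Adamovi\'c's work on Wakimoto modules for $A_1^{(1)}$ over
$\C$ (cf. \cite{A1}, \cite{A2}). He passes to a module for a Clifford algebra
and allows non-homogeneous central characters. One half of the fermions then
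moves an arbitrary vector to a completely filled vector $\Omega_s$, and the
remaining obstruction is a determinant, namely a Schur polynomial. We use
an embedding of $V(\lambda)$ into a Clifford
module with $n(p-n)$ pairs of fermions. The same passage to $\Omega_s$ shows
that singular vectors are detected by Gaudin models (Lemma \ref{omega}). A
Wronskian then turns every singular vector into a
polynomial function of a differential operator.

Let $\lambda$ be a dominant integral weight of level $p-n$. Write its finite
part as a partition $\lambda_1\ge\dots\ge\lambda_n=0$, and put
$m_a=\lambda_a+n-a$. For $j\ge1$ define
\begin{equation}\label{dj}
d_j=\begin{cases}
n-1-\#\{(a,b)\mid m_b-m_a\equiv j \bmod p\} & \mbox{if } p\nmid j,\\
0 & \mbox{if } p\mid j.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Assume that $2\le n<p$ and that $\lambda$ is a dominant integral weight of
level $p-n$ for $A_{n-1}^{(1)}$. Then, in characteristic $p$:
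\begin{itemize}
\item[(i)] The algebra $A$ of endomorphisms of $V(\lambda)$ is a polynomial
algebra with $d_j$ generators of weight $-j\delta$ for each $j\ge1$. The
generators are Segal--Sugawara operators.
\item[(ii)] $V(\lambda)$ is a free $A$--module and
$L(\lambda)=V(\lambda)/A_+V(\lambda)$, where $A_+$ is the augmentation ideal.
\item[(iii)] We have
$$\ch L(\lambda)=\ch V(\lambda)\prod_{j\ge1}(1-e^{-j\delta})^{d_j},$$
where $\ch V(\lambda)$ is given by the Weyl--Kac formula.
\end{itemize}
\end{theorem}

We also show that $V(\lambda)$ has a non-zero quotient with a given central
character exactly when the corresponding differential operator has $n$ power
series solutions, and that this quotient is irreducible. Such operators are
known as dormant opers (cf. \cite{W}). These results are modular analogues of
theorems of Frenkel and Gaitsgory \cite{FG} on parabolically induced modules
over $\C$, whose proofs we do not use. We do use the relation between the center
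and the Gaudin model found in \cite{FFR}, and the description of the Gaudin
spectrum by Mukhin, Tarasov and Varchenko \cite{MTV}.

Other types and the higher critical levels are not treated here. We expect that
in every simply-laced type, at level $p-h^\vee$, the product in (iii) is again
the inverse of a normalized $W$--algebra character, as in Remark \ref{RR}.

\section{Weyl modules and Clifford vertex superalgebras}

Throughout, $\F$ is an algebraically closed field of characteristic $p$,
$$2\le n<p,\qquad k=p-n,\qquad G=SL_n .$$
Let $\U$ be the hyperalgebra of $A_{n-1}^{(1)}$ over $\F$, generated by the
divided powers $e_i^{(s)}$, $f_i^{(s)}$, with $f_0=E_{1n}\otimes t^{-1}$. It
contains the elements $x(r)=x\otimes t^r$ for $x\in sl_n$, and their divided
powers $x(r)^{(s)}$ when $x$ is nilpotent of rank one.

Let $\cO$ be the category of integrable $\U$--modules of level $k$ which are
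graded by the affine weight lattice, with finite-dimensional weight spaces and
weights bounded above. It has an exact contravariant duality $M\mapsto M^*$
preserving characters. A $\U$--linear map has \emph{degree} $j$ if it lowers
weights by $j\delta$. We write $M\la j\ra$ for $M$ with all weights lowered by
$j\delta$. A weight vector is \emph{singular} if it is killed by all $e_i^{(s)}$
with $s\ge1$.

For $\nu\in\Z^n$ put $m_a(\nu)=\nu_a+n-a$ and $|\nu|=\sum\nu_a$, and let
$$\cP=\{\nu\in\Z^n\mid \nu_1\ge\dots\ge\nu_n,\ \nu_1-\nu_n\le k\}.$$
If $\nu\in\cP$, then $m_1(\nu)-m_n(\nu)<p$, so the numbers $m_a(\nu)$ are
distinct modulo $p$. Let $V_\nu$ be the Weyl module for $GL_n$ with highest
weight $\nu$. Let $c(\nu)$ be the eigenvalue of $C=\sum E_{ab}E_{ba}$ on it.

\begin{lemma}\label{pieri}
Let $\nu\in\cP$. Then $V_\nu\otimes\F^n=\bigoplus V_{\nu+\epsilon_a}$, summed
over those $a$ for which $\nu+\epsilon_a$ is dominant. The summands are
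irreducible, and $C$ has distinct eigenvalues on them.
\end{lemma}

\begin{proof}
The module $V_\mu$ is irreducible if $\mu_1-\mu_n\le k+1$ (cf.
\cite[II.5.6]{J}). So the classical Pieri rule gives the composition factors.
They split, because
$c(\nu+\epsilon_a)-c(\nu+\epsilon_b)=2(m_a(\nu)-m_b(\nu))$ is non-zero in $\F$
for $a\ne b$.
\end{proof}

Fix $\lambda\in\cP$ with $\lambda_n=0$, and use the same letter for the
corresponding affine weight of level $k$. Let $V=V(\lambda)$ be the reduction
modulo $p$ of the lattice generated over $\Z$ by a highest weight vector
$v_\lambda$ of the irreducible complex module. Let $L=L(\lambda)$ be its
irreducible quotient. The top component of $V$ is $V_\lambda$. Every module in
$\cO$ generated by a singular vector of weight $\lambda$ is a quotient of $V$
(cf. \cite[Chapters 14, 23]{Lu}). Let $A_j$ be the space of endomorphisms of $V$
of degree $j$, and $A=\bigoplus_jA_j$. Then $u\mapsto uv_\lambda$ identifies
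$A_j$ with the space of singular vectors of weight $\lambda-j\delta$.

Let $F$ be the Clifford vertex superalgebra on $nk$ pairs of fermions. It has a
basis of monomials. These are the sets of triples $(a,\alpha,r)$, with
$1\le a\le n$, $1\le\alpha\le k$ and $r\in\Z$, which contain all triples with
$r\gg0$ and none with $r\ll0$. The mutually anticommuting operators
$\Psi^+_{a\alpha}(r)$ insert a triple, and their adjoints remove it. For
$y\in\F^n$ set
$$\Psi^+_{y,\alpha}(z)=\sum_{a,r}y_a\Psi^+_{a\alpha}(r)z^{-r-1}.$$
The algebra $\U$ acts on $F$ at level $k$. If $x$ is nilpotent of rank one,
$\xi\in\F$ and $g=\sum_s\xi^sx(r)^{(s)}$, then
\begin{equation}\label{cov}
g\,\Psi^+_{y,\alpha}(z)\,g^{-1}=\Psi^+_{(1+\xi z^rx)y,\alpha}(z).
\end{equation}
This action preserves the charge of each of the $k$ flavours $\alpha$. Define
$$\Omega_s=\{(a,\alpha,r)\mid r\ge -s\}\in F .$$
All charges of $\Omega_s$ equal $sn$. This vector is $G$--invariant, and it
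spans the component of lowest degree in its charge sector.

Let $F_\lambda$ be the sector whose charges are the lengths of the $k$ columns
of $\lambda$, some of which may be zero. It is a tensor product of $k$ level one
Fock spaces, and its monomials are labelled by multipartitions. The empty
multipartition is a singular vector of weight $\lambda$.

\begin{proposition}[cf. \cite{Ar}, Chapter 12]\label{embed}
The resulting map $V\to F_\lambda$ is injective.
\end{proposition}

Indeed, by Ariki's theorem the matrix of this map over $\Z$, with respect to the
canonical basis and the monomial basis, is the decomposition matrix of a
cyclotomic Hecke algebra. That matrix has a unitriangular square submatrix of
maximal size in each weight, so it stays injective modulo $p$.

\section{The center and its action on coinvariants}

We regard modules in $\cO$ as $\widehat{gl_n}$--modules by letting the identity
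matrix act through $I(r)=\delta_{r,0}|\lambda|$. Let $\tau$ satisfy
$[\tau,x(-r)]=rx(-r-1)$. Define $S_1,\dots,S_n$ by the column determinant
$$\cdet\big(\delta_{ab}\tau+E_{ab}(-1)\big)=\tau^n+S_1\tau^{n-1}+\dots+S_n .$$
Over $\C$, the vectors $S_i$ lie in the center of the vacuum module at the
critical level $-n$ (cf. \cite{T}, \cite{CM}). Put
$$\cD=\partial_t^n+\sum_{i=1}^n(-1)^i\partial_t^{\,n-i}\circ Y(S_i,t),\qquad
t^n\cD=\sum_{j\in\Z}t^j\cQ_j(t\partial_t).$$
The coefficients of the polynomials $\cQ_j$ are the \emph{Segal--Sugawara
operators} of degree $j$. Let $\cZ_j$ be the space of natural endomorphisms of
degree $j$ of the identity functor of $\cO$.

\begin{lemma}
The coefficients of $\cQ_j$ belong to $\cZ_j$.
\end{lemma}

\begin{proof}
Let $x$ be a real root vector. The operators $(\operatorname{ad}x)^s/s!$
preserve the $\Z[1/n]$--form of the completed enveloping algebra at level $-n$.
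This form is torsion free. So for $s\ge1$ these operators kill the coefficients
of $\cQ_j$, and this remains true modulo $p$. Now use $k\equiv-n$ and the
identity $x^{(s)}y=\sum_i(\operatorname{ad}x)^{(i)}(y)\,x^{(s-i)}$.
\end{proof}

Let $K$ be a commutative $\F$--algebra and $w=(w_1,\dots,w_N)\in K^N$. We let
$x(-r)$ act on the $i$-th factor of $(K^n)^{\otimes N}$ as $w_i^rx$, for
$x\in sl_n$ and $r\ge1$. Define
\begin{align*}
\cE_N(w)&=V_\lambda\otimes(K^n)^{\otimes N},\\
\cF_N(w)&=\big(V\otimes(K^n)^{\otimes N}\big)\Big/
\sum_{x,\ s\ge1}x(-1)^{(s)}\big(V\otimes(K^n)^{\otimes N}\big),
\end{align*}
where $x$ runs over the nilpotent matrices of rank one over $\F$. The group $G$
and the algebra $A$ act on $\cF_N(w)$, and the two actions commute. The
construction is compatible with base change and with permutations of the $w_i$.
Moreover,
\begin{equation}\label{zero}
\cF_N(w_1,\dots,w_{N-1},0)=\cF_{N-1}(w_1,\dots,w_{N-1})\otimes K^n .
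\end{equation}
The subspace of $V$ generated from $V_\lambda$ by the operators $x(-1)^{(s)}$ is
stable under $G$ and under all $f_0^{(s)}$, so it equals $V$. By induction on
the degree, the natural map $\cE_N(w)\to\cF_N(w)$ is therefore surjective.

On $\cE_N(w)$ we have the Gaudin operator
$$\sD=\cdet\big(\delta_{ab}\partial_t-\mathsf E_{ab}(t)\big),\qquad
\mathsf E_{ab}(t)=\frac{E^{(0)}_{ab}}{t}-\sum_{i=1}^N
\frac{w_iE_{ab}^{(i)}}{1-w_it}.$$
Its Laurent coefficients at $t=0$ are polynomial in $w$. They commute with each
other and with $GL_n$, since these are identities over $\Z$ (cf. \cite{T},
\cite{MTV}). By an eigenvalue of $\sD$ we mean a scalar differential operator
which is a joint eigenvalue of these coefficients. If $V_\mu$ is placed at a
pole $t=z$, then the Capelli identity gives
\begin{equation}\label{capelli}
(t-z)^n\,\sD=\prod_{a=1}^n\big((t-z)\partial_t-m_a(\mu)\big)+O(t-z).
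\end{equation}
If $K$ is a field and all $w_i\neq0$, the expansion at $t=\infty$ similarly
gives the Capelli elements of the diagonal $gl_n$. In that case the diagonal
Casimir operator $C$ lies in the $K$--algebra generated by the coefficients of
$\sD$.

\begin{lemma}[cf. \cite{FFR}]\label{ward}
Put $W=\prod_i(1-w_it)$. The surjection $\cE_N(w)\to\cF_N(w)$ intertwines
$W^{-1/n}\,\sD\,W^{1/n}$ with $\cD$. In particular, $\sD$ acts on $\cF_N(w)$ and
commutes with $A$.
\end{lemma}

\begin{proof}
Let $I(-r)$ act by zero on $(K^n)^{\otimes N}$. Then the image of the diagonal
operator $x(-r)$ vanishes in $\cF_N(w)$ for all $x\in gl_n$ and $r\ge1$. Let
$\mathsf x(t)$ depend linearly on $x\in gl_n$ and be equal to
$\mathsf E_{ab}(t)-\delta_{ab}W'/(nW)$ for $x=E_{ab}$. The normal ordering
formula shows that, for $e\in\cE_N(w)$ and any vector $S$ of the vacuum module,
$$Y(x(-r)S,t)\,e=Y(S,t)\,\big(\partial_t^{(r-1)}\mathsf x(t)\big)\,e
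\quad\mbox{in }\cF_N(w).$$
Hence $Y(S,t)$ is computed by the anti-homomorphism
$x(-r)\mapsto\partial_t^{(r-1)}\mathsf x(t)$, which extends by
$\tau\mapsto-\partial_t$. The $S_i$ are $GL_n$--invariant, so the order of the
columns in their definition may be reversed. Thus $\cD$ acts as
$\cdet(\partial_t+W'/(nW)-\mathsf E(t))$, which is the claim.
\end{proof}

The same computation shows that $\cQ_0(x)$ acts as $\prod_a(x-m_a(\mu))$ on a
highest weight module with finite highest weight $\mu$, normalized by
$|\mu|=|\lambda|$.

The next lemma is a modular form of the truncation argument of \cite{TK}.

\begin{lemma}\label{bound}
Assume that $K$ is a field and all $w_i\ne0$. Then every weight $\nu$ of
$\cF_N(w)$ satisfies $\nu_1-\nu_n\le k$.
\end{lemma}

\begin{proof}
The elements $E_{1n}(-1)$ and $E_{n1}(1)$ generate a rational action of $SL_2$
on $V\otimes(K^n)^{\otimes N}$, where $t$ is evaluated at $1/w_i$ in the $i$-th
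factor. A vector of weight $\nu$ has $SL_2$--weight $\nu_1-\nu_n-k$. In a
rational $SL_2$--module, the coinvariants of the upper unipotent subgroup have
no positive weights.
\end{proof}

The following lemma is our version of \cite[Lemma 4.1]{A2}. As there, only the
operators $\Psi^+$ are needed.

\begin{lemma}\label{omega}
Fix $j\ge0$. Let $s$ be sufficiently large, let $N=snk-|\lambda|$, and let
$w_1,\dots,w_N$ be algebraically independent over $\F$. For every non-zero
$u\in A_j$ there is a $G$--invariant linear form $\phi$ on $\cF_N(w)$ such that
$\phi\circ u\ne0$.
\end{lemma}

\begin{proof}
Choose $s$ so that all monomials of $F_\lambda$ of weight $\lambda-j\delta$ are
subsets of $\Omega_s$. By Proposition \ref{embed}, some monomial occurs in
$uv_\lambda$. Let $(a_i,\alpha_i,r_i)$, $1\le i\le N$, be the triples of
$\Omega_s$ which it does not contain. Put $z_i=1/w_i$. Define
$\phi(v\otimes y_1\otimes\dots\otimes y_N)$ to be the coefficient of $\Omega_s$
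in
$$\Psi^+_{y_1,\alpha_1}(z_1)\cdots\Psi^+_{y_N,\alpha_N}(z_N)\,v .$$
This is a Laurent polynomial in the $z_i$, because the modes anticommute.

The coefficient of $\Omega_s$ is a $G$--invariant functional. It vanishes on the
image of each $x(-1)^{(l)}$, $l\ge1$, for degree reasons. By (\ref{cov}), $\phi$
is therefore $G$--invariant and descends to $\cF_N(w)$. Now take $v=uv_\lambda$,
and let $y_i$ be the $a_i$-th standard basis vector. Then the coefficient of
$\prod z_i^{-r_i-1}$ is, up to sign, the coefficient of the chosen monomial in
$uv_\lambda$. So $\phi\circ u\neq0$.
\end{proof}

\section{Wronskians and endomorphisms of $V(\lambda)$}

Let $\nu\in\cP$ be such that $r_a=\nu_a-\lambda_a\ge0$ for all $a$, and put
$N=\sum r_a$. Let $U_\nu\cong\mathbb A^N$ be the space, defined over $\Z_{(p)}$,
of tuples
$$f=(f_1,\dots,f_n),\qquad f_a=t^{m_a}g_a,\qquad
g_a=1+c_{a,1}t+\dots+c_{a,r_a}t^{r_a}.$$
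We set $\deg c_{a,j}=j$ and $c_{a,0}=1$. The Vandermonde determinants of
$m(\lambda)$ and $m(\nu)$ are prime to $p$. Hence the Wronskian of $f$ is a unit
times $t^{|\lambda|}W_f(t)$, where $W_f(0)=1$ and $\deg W_f\le N$. The
coefficient of $t^N$ in $W_f$ is a unit times $\prod_ac_{a,r_a}$.

Let $D_f$ be the monic operator of order $n$ which kills $f_1,\dots,f_n$, defined
as the usual ratio of Wronskians. Write
$$\widetilde D_f=W_f^{-1/n}D_fW_f^{1/n},\qquad
t^n\widetilde D_f=\sum_{j\ge0}t^jQ_j(t\partial_t).$$
Then $Q_0(x)=\prod_a(x-m_a)$, and the coefficients of $Q_j$ are polynomials of
degree $j$ in the $c_{a,i}$. These definitions also make sense when the $g_a$
are power series.

Let $X_\nu$ be the scheme of pairs $(f,w)$ with $W_f=\prod_{i=1}^N(1-w_it)$. It
is finite and flat over $U_\nu$. We recall the following result.

\begin{theorem}[\cite{MTV}, Sections 5 and 6]\label{mtv}
Let $(f,w)$ be a complex point of $X_\nu$ such that the $w_i$ are distinct and
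non-zero. Then $V_\lambda\otimes(\C^n)^{\otimes N}$ contains a $gl_n$--singular
vector of weight $\nu$ on which $\sD$ acts as $D_f$.
\end{theorem}

\begin{corollary}\label{mtvp}
Let $(f,w)$ be a point of $X_\nu$ over a field containing $\F$, with the $w_i$
distinct and non-zero. Then $(D_f,c(\nu))$ is a joint eigenvalue of $(\sD,C)$ on
$\cE_N(w)$.
\end{corollary}

\begin{proof}
The existence of an eigenvector is a closed condition on $X_\nu$. The open
subscheme where the $w_i$ are distinct and non-zero is flat over $\Z_{(p)}$, so
its complex points are dense in it.
\end{proof}

A \emph{path} of length $N$ is a sequence $\pi=(\lambda=\nu^0,\dots,\nu^N)$ in
$\cP$ such that each $\nu^i-\nu^{i-1}$ is some $\epsilon_a$. Put $K_0=\F$ and
$K_N=K_{N-1}((w_N))$. The successive degeneration below is the one used for the
Wronski map in \cite{EG}.

\begin{proposition}\label{generic}
For every path $\pi$ of length $N$, ending at $\nu$, there is a point
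$f_\pi\in U_\nu(K_N)$ such that:
\begin{itemize}
\item[(i)] $W_{f_\pi}=\prod_i(1-w_it)$, and the map $f\mapsto W_f$ is \'etale at
$f_\pi$.
\item[(ii)] The operators $D_{f_\pi}$ are pairwise distinct. The generalized
eigenspace $\cE_\pi\subset\cE_N(w)$ of $\sD$ with eigenvalue $D_{f_\pi}$ is
isomorphic to $V_\nu$.
\item[(iii)] The map $\bigoplus_\pi\cE_\pi\to\cF_N(w)$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
For $N=0$ take $f_a=t^{m_a}$. Assume the statement for $N-1$, and put
$R=K_{N-1}[[w_N]]$. The coefficients of $\sD$, together with $C$, generate a
finite commutative $R$--algebra acting on the free $R$--module $\cE_N(w)$. This
algebra is a product of local rings. So $\cE_N(w)$ is a direct sum of
$G$--stable lattices, which reduce to the joint generalized eigenspaces in
$\cE_{N-1}\otimes K_{N-1}^n$.

Let $\pi$ be a path of length $N-1$ ending at $\nu$, and let
$\nu'=\nu+\epsilon_a$ be dominant. By (ii) and Lemma \ref{pieri}, the
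generalized eigenspace of $(D_{f_\pi},c(\nu'))$ in the reduction is $V_{\nu'}$.
Let $\cE_{\pi,a}$ be the corresponding lattice. Its generic fibre has the
character of the irreducible module $V_{\nu'}$, so it is isomorphic to
$V_{\nu'}$. By (\ref{zero}), (iii) and Nakayama's lemma, the lattices
$\cE_{\pi,a}$ generate $\cF_N(w)$ over $R$. If $\nu'\notin\cP$, then
$\cE_{\pi,a}$ has zero image over $K_N$, by Lemma \ref{bound}.

Now assume that $\nu'\in\cP$. The space $U_\nu$ is the hyperplane
$c_{a,r_a+1}=0$ in $U_{\nu'}$. Since $\deg W_{f_\pi}=N-1$, all $c_{b,r_b}$ are
non-zero at $f_\pi$. So the differential at $f_\pi$ of the coefficient of $t^N$
in $W_f$ is a non-zero multiple of $dc_{a,r_a+1}$. Together with (i), this shows
that $f\mapsto W_f$ is \'etale at $f_\pi$ as a map on $U_{\nu'}$. By Hensel's
lemma, $f_\pi$ lifts to a point $f'\in U_{\nu'}(R)$ with
$W_{f'}=\prod_{i\le N}(1-w_it)$, and the map is \'etale at $f'$.

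By Corollary \ref{mtvp}, $(D_{f'},c(\nu'))$ is a joint eigenvalue over $K_N$. It
reduces to $(D_{f_\pi},c(\nu'))$. So its generalized eigenspace is a non-zero
submodule of the irreducible module $\cE_{\pi,a}\otimes K_N$, and hence equals
it. Over $K_N$ the operator $C$ lies in the algebra generated by the
coefficients of $\sD$. Thus this is also the generalized eigenspace of $\sD$
alone, and different pairs $(\pi,a)$ give different operators $D_{f'}$. We
assign $f'$ to the path $(\pi,\nu')$.
\end{proof}

Let $\cF_\pi$ be the image of $\cE_\pi$. It is either zero or absolutely
irreducible, and $\cF_N(w)=\bigoplus\cF_\pi$. Every $u\in A$ commutes with $\sD$
and $G$, so it acts on each non-zero $\cF_\pi$ by a scalar $u_\pi$. Since
$\cF_N(w)$ is defined over $\F(w)$, we obtain:

\begin{corollary}\label{unique}
Assume that $w_1,\dots,w_N$ are algebraically independent over $\F$, and let
$u\in A$. In a joint eigenvalue of $(\sD,u)$ on $\cF_N(w)$, the eigenvalue of
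$u$ is determined by that of $\sD$.
\end{corollary}

In Lemmas \ref{poly} and \ref{invariance} we fix $j\ge1$ and a large $s$, and
put $\nu=(sk,\dots,sk)$ and $N=snk-|\lambda|$.

\begin{lemma}\label{poly}
There is an injective linear map $u\mapsto P_u$, from $A_j$ to the polynomials
of degree $j$ on $U_\nu$, with the following properties.
\begin{itemize}
\item[(i)] For every point $(f,w)$ of $X_\nu$ over a field containing $\F$, the
pair $(D_f,P_u(f))$ is a joint eigenvalue of $(\sD,u)$ on $\cF_N(w)$.
\item[(ii)] If $u$ is a polynomial in the coefficients of $\cQ_1,\cQ_2,\dots$,
then $P_u$ is the same polynomial in the coefficients of $Q_1,Q_2,\dots$.
\end{itemize}
\end{lemma}

\begin{proof}
A $G$--invariant form on $\cF_N(w)$ vanishes on $\cF_\pi$ unless $\pi$ ends at
$\nu$. By Lemma \ref{omega} for $u=1$, there is a path $\pi$ ending at $\nu$
with $\cF_\pi\ne0$.

The $N$ coordinates of $f_\pi$ are algebraically independent, because the $N$
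coefficients of $W_{f_\pi}$ are. The space $\cF_\pi$ is defined over
$\F(f_\pi,w)$, so $u_\pi$ lies in this field. This field is the splitting field
of the separable polynomial $W_{f_\pi}$ over $\F(f_\pi)$. Its Galois group
permutes the $w_i$ and fixes $D_{f_\pi}$. Permuting the tensor factors
accordingly, we see that it fixes $u_\pi$. So $u_\pi\in\F(f_\pi)$.

Next, $u_\pi$ is integral over $\F[w]$, since $\cF_N$ is a finite
$\F[w]$--module. The $w_i$ are integral over the polynomial ring $\F[f_\pi]$,
which is integrally closed. Hence $u_\pi=P_u(f_\pi)$ for a unique polynomial
$P_u$.

The set of points of $X_\nu$ at which (i) holds is the support of a coherent
sheaf, so it is closed. It is stable under permutations of the $w_i$. Hence it
contains all points over the generic point of $U_\nu$ in characteristic $p$. By
flatness, (i) holds everywhere. Rescaling $t$ and using Corollary \ref{unique},
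we see that $P_u$ is homogeneous of degree $j$.

By (i), $u$ acts as $P_u(f_{\pi'})$ on $\cF_{\pi'}$ for every path $\pi'$ ending
at $\nu$. So injectivity follows from Lemma \ref{omega}. Finally, (ii) follows
from Lemma \ref{ward}.
\end{proof}

Consider the following \emph{moves} on the tuples $g=(g_1,\dots,g_n)$, where
$\xi\in\F$:
\begin{itemize}
\item[(M1)] $g_a\mapsto g_a+\xi t^ig_b$, where $a\ne b$, $i\ge1$ and
$m_a+i\equiv m_b \bmod p$;
\item[(M2)] $g\mapsto(1-\xi t)g$.
\end{itemize}
A move (M1) adds to $f_a$ the product of $f_b$ and an element of $\F[t^p]$. So
it changes neither $D_f$ nor $W_f$. A move (M2) multiplies $W_f$ by
$(1-\xi t)^n$ and does not change $\widetilde D_f$. The moves act on $j$--jets,
that is, on tuples $g$ modulo $t^{j+1}$. The polynomial $P_u$ is a function of
the $j$--jet, because it has degree $j$.

\begin{lemma}\label{invariance}
For $s$ sufficiently large, every $P_u$ is invariant under the moves.
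\end{lemma}

\begin{proof}
Put $\nu'=\lambda+(j,\dots,j)$ and $N'=nj$. There is a path ending at $\nu'$.
Indeed, a step may increase $m_a$ by one exactly when the residue of $m_a+1$ is
unoccupied. Since $n<p$, some residue is unoccupied, and we can move the $n$
occupied residues one after another around the circle $\Z/p$. We repeat this $j$
times.

Let $f\in U_{\nu'}$ be the point attached to such a path, and let
$w'=(w_1,\dots,w_{N'})$. The $j$--jet of $f$ is generic. So it suffices to show
that $P_u(f^\circ)=P_u(f)$, where $f^\circ$ is obtained from $f$ by one move. In
(M1) we may assume $i\le j$. Then $f$ and $f^\circ$ both lie in $U_\nu$, provided
that $sk-\lambda_1\ge2j$.

Apply Lemma \ref{poly}(i) to $f$ with $w=(w',0,\dots,0)$. By (\ref{zero}),
$(D_f,P_u(f))$ is a joint eigenvalue on $\cF_{N'}(w')$. By Corollary
\ref{unique}, it is enough to show the same for $(D_f,P_u(f^\circ))$. For a move
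(M1) this follows in the same way, since $D_{f^\circ}=D_f$ and
$W_{f^\circ}=W_f$.

For a move (M2) with $\xi\neq0$, the pair $(D_{f^\circ},P_u(f^\circ))$ is a joint
eigenvalue on $\cF_{N'+n}(w',\xi,\dots,\xi)$. As $n<p$, the module
$(\F^n)^{\otimes n}$ placed at $t=1/\xi$ is a direct sum of modules $V_\mu$,
where $\mu$ is a partition of $n$. The coinvariants decompose accordingly. The
exponents of $D_{f^\circ}$ at $1/\xi$ are $1,\dots,n$. So by (\ref{capelli}) the
eigenvalue occurs in a summand for which the $m_a(\mu)$ are congruent to
$1,\dots,n$ modulo $p$, in some order. The $m_a(\mu)$ are non-negative and their
sum is $1+\dots+n$. This forces $\mu=(1,\dots,1)$. That summand is
$\cF_{N'}(w')$, with $\sD$ conjugated by $1-\xi t$. Since $D_{f^\circ}$ is the
same conjugate of $D_f$, we are done.
\end{proof}

For $j\ge1$ let $J_j$ be the set of indices $a$ such that $m_a+j\equiv m_b$
modulo $p$ for some $b$. Let $R_j\subset\F^n$ be the span of $(1,\dots,1)$ and
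of the $\epsilon_a$ with $a\in J_j$. If $p\mid j$, then $R_j=\F^n$. If
$p\nmid j$, then $|J_j|<n$, since a proper non-empty subset of $\Z/p$ is not
invariant under a non-zero translation. In both cases a complement $\Sigma_j$ to
$R_j$ has the dimension $d_j$ given by (\ref{dj}).

Let $\Sigma$ be the set of tuples of power series such that
$(c_{1,j},\dots,c_{n,j})\in\Sigma_j$ for all $j$. Its ring of polynomial
functions $\F[\Sigma]$ has $d_j$ free generators of degree $j$.

\begin{lemma}\label{slice}
\begin{itemize}
\item[(i)] Every jet over $\F$ is carried into $\Sigma$ by finitely many moves.
\item[(ii)] The coefficients of $Q_1,Q_2,\dots$ generate $\F[\Sigma]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to add an arbitrary element of $R_j$ to $(c_{a,j})_a$ without
changing the lower coefficients. Multiplication by $1+\xi t^j$ is a product of
moves (M2), and it adds $\xi(1,\dots,1)$. If $p\nmid j$ and $a\in J_j$, a move
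(M1) adds $\xi\epsilon_a$.

Let $p\mid j$ and $a\neq b$. Choose $0<i<p$ with $m_a+i\equiv m_b$. The matrices
$1+\xi t^iE_{ab}$ and $1+t^{j-i}E_{ba}$ are moves (M1). Their commutator is
$1+\xi t^j(E_{aa}-E_{bb})+O(t^{j+1})$, and it adds
$\xi(\epsilon_a-\epsilon_b)$. These vectors and $(1,\dots,1)$ span $\F^n$,
because $p\nmid n$.

(ii) Take the coefficient of $t^{m_a+j}$ in
$t^n\widetilde D_f(W_f^{-1/n}f_a)=0$. Modulo polynomials in the $c_{b,i}$ with
$i<j$, it gives
$$Q_j(m_a)\equiv-Q_0(m_a+j)\,(c_{a,j}-\ell_j),$$
where $\ell_j$ is a linear form in $c_{1,j},\dots,c_{n,j}$ independent of $a$.
For $a\notin J_j$ we have $Q_0(m_a+j)\ne0$. A vector killed by all the forms
$c_{a,j}-\ell_j$ with $a\notin J_j$ lies in $R_j$. So these forms span
$\Sigma_j^*$, and the claim follows by induction on $j$.
\end{proof}

We can now describe all singular vectors of weight $\lambda-j\delta$ in $V$.

\begin{theorem}\label{end}
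The algebra $A$ is generated by the Segal--Sugawara operators of positive
degree. The assignment $\cQ_j\mapsto Q_j|_\Sigma$ defines an isomorphism of
graded algebras $A\cong\F[\Sigma]$.
\end{theorem}

\begin{proof}
Fix $j\geq1$. The map $u\mapsto P_u|_\Sigma$ from $A_j$ to $\F[\Sigma]_j$ is
injective, by Lemmas \ref{poly}, \ref{invariance} and \ref{slice}(i). By Lemmas
\ref{poly}(ii) and \ref{slice}(ii), its restriction to the polynomials in the
Segal--Sugawara operators is already surjective. Both assertions follow.
\end{proof}

\section{Irreducible modules}

It remains to show that the singular vectors account for all composition factors
of $V$. As usual, multiplicities are defined by local composition series.

\begin{lemma}\label{link}
Every composition factor of $V$ is $L\la j\ra$ for some $j\ge0$.
\end{lemma}

\begin{proof}
A composition factor has a dominant highest weight of level $k$. Its finite part
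is represented by some $\mu\in\cP$ with $|\mu|=|\lambda|$. Comparing the
eigenvalues of $\cQ_0$, we see that the sets $\{m_a(\mu)\}$ and
$\{m_a(\lambda)\}$ have the same residues modulo $p$. Both sets have diameter
less than $p$. So each consists of $n$ consecutive members of the set of all
integers with these residues. Their sums are equal, hence $\mu=\lambda$.
\end{proof}

Put $\overline V=V/A_+V$. By Theorem \ref{end}, $A_+V=\sum_{j>0}\cZ_jV$. So
$\overline V$ is the largest quotient of $V$ killed by all $\cZ_j$ with $j>0$.

\begin{proposition}\label{mult}
For every $N\ge1$ we have $[\overline V:L\la N\ra]=0$ and
$[V:L\la N\ra]=\dim A_N$.
\end{proposition}

\begin{proof}
We use induction on $N$. Let $Y$ be the kernel of $V\to L$. For $j<0$ the space
$\cZ_j$ kills $v_\lambda$, and hence it kills $V$ and $Y$. Duality interchanges
$\cZ_j$ and $\cZ_{-j}$. So $Y^*$ is killed by all $\cZ_j$ with $j>0$.

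Define submodules $0=Y_0\subset Y_1\subset\cdots$ of $Y^*$ by letting
$Y_j/Y_{j-1}$ be generated by the $(\lambda-j\delta)$--weight space of
$Y^*/Y_{j-1}$. By Lemma \ref{link} and induction on $j$, the module
$Y^*/Y_{j-1}$ has only composition factors $L\la i\ra$ with $i\ge j$. So that
weight space consists of singular vectors, and $Y_j/Y_{j-1}$ is a quotient of a
direct sum of copies of $\overline V\la j\ra$. For $1\le j<N$, the module
$\overline V\la j\ra$ has no factor $L\la N\ra$, by the induction hypothesis.

Hence all factors $L\la N\ra$ of $Y^*$ occur in $Y^*/Y_{N-1}$. The dual of this
quotient is a submodule of $V$. Its weights are at most $\lambda-N\delta$, and
its $(\lambda-N\delta)$--weight space has dimension $[V:L\la N\ra]$. This weight
space consists of singular vectors, so
$$[V:L\la N\ra]\le\dim A_N .$$
On the other hand, the singular vectors $A_Nv_\lambda$ lie in $A_+V$. Therefore
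$$\dim A_N\le[A_+V:L\la N\ra]=[V:L\la N\ra]-[\overline V:L\la N\ra].$$
The two inequalities give both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{end}. By Lemma \ref{link} and Proposition \ref{mult},
we have $\overline V=L$ and
$$\ch V=\ch L\cdot\sum_{j\ge0}\dim A_j\,e^{-j\delta}
=\ch L\cdot\prod_{j\ge1}(1-e^{-j\delta})^{-d_j}.$$
This is (iii). A weight-preserving linear section of $V\to L$ gives a map
$A\otimes L\to V$, which is surjective by the graded Nakayama lemma. Both sides
have the same character, so it is bijective. This proves (ii).
\end{proof}

\begin{corollary}
A Weyl module of level $p-n$ is irreducible if and only if $p=n+1$.
\end{corollary}

\begin{proof}
The sequence $d_j\ge0$ has period $p$, and
$d_1+\dots+d_p=(n-1)(p-1)-n(n-1)=(n-1)(k-1)$.
\end{proof}

Theorem \ref{main} also describes the quotients with non-homogeneous central
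character.

\begin{corollary}\label{nongraded}
Let $D$ be a monic differential operator of order $n$ over $\F((t))$. Let $V_D$
be the largest quotient of $V$ on which $\cD$ acts as $D$. Then $V_D\ne0$ if and
only if $D$ has solutions
$$f_a\in t^{m_a}\big(1+t\F[[t]]\big),\qquad a=1,\dots,n,$$
whose Wronskian is a constant multiple of $t^{|\lambda|}$. In this case $V_D$ is
an irreducible $\U$--module.
\end{corollary}

\begin{proof}
Since $V$ is free over $A$, we have $V_D\neq0$ exactly when $D$ is the value of
$\cD$ at a character of $A$. By Theorem \ref{end}, these values are the
operators $\widetilde D_f$ with $f\in\Sigma$. The moves preserve
$\widetilde D_f$. So by Lemma \ref{slice}(i), applied to jets of increasing
order, all tuples of power series give the same set of operators. This is the
stated condition.

Filter $V_D$ by the images of the components of $V$ of bounded degree. By
freeness, the associated graded module is $V/A_+V=L$. The associated graded of a
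non-zero submodule is a non-zero graded submodule of $L$, hence all of $L$. So
the submodule is $V_D$.
\end{proof}

\begin{remark}
Let $n=2$ and $\ell=m_1$. Suppose that $D$ has first-order coefficient
$-(\ell-1)/t$ and a solution $f_1\in t^\ell(1+t\F[[t]])$. Put
$$\chi=\frac{2f_1'}{f_1}-\frac{\ell-1}{t}=\frac{\ell+1}{t}+\cdots,\qquad
t^{2\ell}f_1^{-2}=\sum_{r\ge0}s_rt^r .$$
Over $\C$, the coefficient $s_r$ would be the Schur polynomial $S_r(-\chi)$. A
second solution exists exactly when $t^{\ell-1}f_1^{-2}$ is a derivative. So the
condition of Corollary \ref{nongraded} says that $s_r=0$ for all
$r\equiv\ell \bmod p$. This is the modular counterpart of the single condition
$S_\ell(-\chi)=0$ in \cite{A2}.
\end{remark}

\begin{remark}\label{RR}
With $q=e^{-\delta}$, the multiplicities in $V(\lambda)$ are given by
$$\frac{\ch V(\lambda)}{\ch L(\lambda)}=
\frac{\prod_{\alpha>0}(1-q^{(\lambda+\rho,\alpha)})^{\operatorname{mult}\alpha}}
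{\prod_{j\ge1}(1-q^j)^{n-1}},$$
where $\alpha$ runs over the positive affine roots. This is a normalized
character of the $(n,p)$ minimal model of the $W_n$--algebra. For example, for
the vacuum module of $A_2^{(1)}$ at level $2$ in characteristic $5$, it is the
Rogers--Ramanujan product $\prod_{j\equiv\pm2\bmod 5}(1-q^j)^{-1}$.
\end{remark}

\begin{remark}
By Ariki's theorem, the Gram matrices of the contravariant form on the integral
form of $V(\lambda)$ are the Cartan matrices of cyclotomic Hecke algebras over
$\C$, of level $k$, at a primitive $n$-th root of unity (cf. \cite{Ar},
\cite{BK}). So whenever $p=n+k$ is prime, Theorem \ref{main}(iii) gives the rank
modulo $p$ of the Cartan matrix of every block of these algebras.
\end{remark}

\begin{thebibliography}{MTV}

\bibitem[A1]{A1} D. Adamovi\'c, Lie superalgebras and irreducibility of
$A_1^{(1)}$--modules at the critical level, Comm. Math. Phys. 270 (2007)
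141--161.

\bibitem[A2]{A2} D. Adamovi\'c, A classification of irreducible Wakimoto modules
for the affine Lie algebra $A_1^{(1)}$, arXiv:1402.6100.

\bibitem[ATV]{ATV} T. Arakawa, L. Topley and J. J. Villarreal, The centre of the
modular affine vertex algebra, preprint, 2023.

\bibitem[AW]{AW} T. Arakawa and W. Wang, Modular affine vertex algebras and baby
Wakimoto modules, Proc. Sympos. Pure Math. 92, Amer. Math. Soc., 2016.

\bibitem[Ar]{Ar} S. Ariki, Representations of quantum algebras and combinatorics
of Young tableaux, University Lecture Series 26, Amer. Math. Soc., 2002.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Cartan determinants and Shapovalov
forms, Math. Ann. 324 (2002) 431--449.

\bibitem[CM]{CM} A. Chervov and A. Molev, On higher-order Sugawara operators,
Int. Math. Res. Not. (2009) 1612--1635.

\bibitem[DKK]{DKK} C. De Concini, V. Kac and D. Kazhdan, Boson-fermion
correspondence over $\Z$, in: Infinite-dimensional Lie algebras and groups,
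World Scientific, 1989.

\bibitem[DL]{DL} G. Dhillon and I. Losev, Affine Harish-Chandra center in
positive characteristic, arXiv:2609.23560.

\bibitem[EG]{EG} A. Eremenko and A. Gabrielov, Degrees of real Wronski maps,
Discrete Comput. Geom. 28 (2002) 331--347.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, Gaudin model, Bethe
ansatz and critical level, Comm. Math. Phys. 166 (1994) 27--62.

\bibitem[FG]{FG} E. Frenkel and D. Gaitsgory, Weyl modules and opers without
monodromy, Progr. Math. 279, Birkh\"auser, 2010; Local geometric Langlands
correspondence: the spherical case, Adv. Stud. Pure Math. 54, 2009.

\bibitem[J]{J} J. C. Jantzen, Representations of algebraic groups, second
edition, Amer. Math. Soc., 2003.

\bibitem[La]{La} C.-J. Lai, On Weyl modules over affine Lie algebras in prime
characteristic, Transform. Groups 21 (2016).

\bibitem[Lu]{Lu} G. Lusztig, Introduction to quantum groups, Progr. Math. 110,
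Birkh\"auser, 1993.

\bibitem[Ma]{Ma} O. Mathieu, On some modular representations of affine
Kac--Moody algebras at the critical level, Compositio Math. 102 (1996) 305--312.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko, Schubert calculus and
representations of the general linear group, J. Amer. Math. Soc. 22 (2009)
909--940.

\bibitem[T]{T} D. Talalaev, The quantum Gaudin system, Funct. Anal. Appl. 40
(2006) 73--77.

\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Vertex operators in conformal field
theory on $\mathbb P^1$ and monodromy representations of braid group, Adv. Stud.
Pure Math. 16 (1988) 297--372.

\bibitem[W]{W} Y. Wakabayashi, A theory of dormant opers on pointed stable
curves, Ast\'erisque 432 (2022).

\end{thebibliography}
\end{document}
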